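\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}[1]{\{0,1\}^{#1}}
\newcommand{\tg}{\widetilde{g}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{\textbf{Non-interactive secure computation against large coalitions}\footnote{Mathematics
Subject Classification (MSC2020): 94A60 (primary), 68Q11, 94A62 (secondary).}
\footnote{Keywords: non-interactive secure multiparty computation, private simultaneous
messages, collusion, perfect security.}}
\author{Claude}
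\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In a non-interactive secure computation, each of $n$ parties sends a single message, and an
evaluator recovers from the messages a function of the parties' bits. When the evaluator may
collude with half of the parties or more, the known protocols for a general function are as
long as its truth table. We show that every function has a perfectly secure protocol against
coalitions of $t$ parties, with communication $2^t\,n^{O(\log n)}$. This is shorter than the
truth table as soon as a suitable constant multiple of $\log^2 n$ parties are honest. The
construction uses many linear hash functions, and passes one-time pads from one to another by
changing a single row at a time.
\end{abstract}

\section{Introduction}
\label{sect:int}

In a recent paper \cite{BPP}, Ball, Podolskii and Prior proved that every function
$f\colon\bits{n}\to\{0,1\}$ has a private simultaneous messages protocol with communication
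$n^{O(\log n)}$. All earlier bounds were exponential. In this model, which is due to Feige,
Kilian and Naor \cite{FKN} and Ishai and Kushilevitz \cite{IK}, each of $n$ parties holds one
bit of $x$ and sends one message to an evaluator, who is to learn $f(x)$ and nothing more.
Privacy is guaranteed only so long as no party colludes with the evaluator.

Collusion was brought into the model by Beimel, Gabizon, Ishai, Kushilevitz, Meldgaard and
Paskin-Cherniavsky \cite{BGIKMP}, under the name of \emph{non-interactive secure multiparty
computation}. The parties are dealt correlated random strings in advance. If the parties in a
set $T$ hand their strings to the evaluator, he can try every value of their bits, and so
obtains the \emph{residual function} $\bits{T}\to\{0,1\}$ which results from fixing the bits
of the honest parties. A protocol is \emph{$t$-robust} if he learns nothing further whenever
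$|T|\leq t$, and it is \emph{fully robust} if this holds for $t=n$. Throughout the paper
correctness and security are perfect, and we measure communication, not running time.

Two general constructions are known. The first deals out a randomized copy of the whole truth
table of $f$. It is fully robust and, in its improved form, has communication $2^n n^{O(1)}$
\cite{BGIKMP,OY}. Communication $2^n$ is necessary if the function is itself an arbitrary
secret \cite{YO}, but this lower bound says nothing about a function which is known to all.

The second is the compiler of Benhamouda, Krawczyk and Rabin \cite{BKR}, which makes a
$0$-robust protocol $t$-robust at the cost of a factor $n^{O(t)}$. Since we build on it, we
recall the idea, in its binary form. The inputs which a coalition can try form a subcube of
dimension at most $t$. Take a linear map $A$ on $\F_2^n$ which is injective on every such
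subcube. For each value $h$ of $A$ prepare an independent copy of the $0$-robust protocol, and
arrange that its messages can be read only when $Ax=h$. No copy is then used on two inputs.

The kernel of $A$ has to be a code of minimum distance greater than $t$, and this limits the
method. For $t=\tau n$ the sphere-packing bound calls for $2^{H(\tau/2)n-o(n)}$ copies, where
$H$ is the binary entropy function, and $H(\tau/2)>\tau$ for $0<\tau<1$. For $t\geq n/2$ the
Plotkin bound calls for at least $2^n/(n+1)$ copies. So, even in combination with \cite{BPP},
the compiler leaves open whether a general function can be computed with less communication
than its truth table when half of the parties collude.

We show here that it can. By Theorem~\ref{thm:main}, for every $f$ and every $t\leq n$ there
is a $t$-robust protocol with communication
\begin{equation}
\label{eq:bound}
2^t\, n^{O(\log n)}.
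\end{equation}
Apart from the quasi-polynomial factor, the cost is thus the length of the table which the
coalition is entitled to learn. For $t=\tau n$ the exponent is $\tau$, which to our knowledge
improves on all earlier constructions for every $0<\tau<1$. The bound is $o(2^n)$ for all
$t\leq n-c\log^2 n$, where $c$ is an absolute constant. It continues to hold if $f$ is a secret
member of any family of $2^{n^{O(1)}}$ functions.

The source of the gain is that a random linear map with $t+O(\log n)$ rows is injective on any
\emph{one} subcube of dimension $t$ with high probability. We use polynomially many such maps,
and share the computation among them in such a way that a few failures do no harm. Applebaum,
Beimel, Nir and Peter \cite{ABNP} combined hashing with threshold sharing in this spirit to
make conditional disclosure of secrets robust, and the sharing which we use is the polynomial
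method of Beaver and Feigenbaum \cite{BF}. In the present problem, however, the partial results
must be hidden by pads which cancel in the sum and are fresh at every point of the subcube. A
pad which is a function of one hash value will not be a function of another, and a direct
conversion between the two would cost $4^t$. The new step is to convert it one row at a time.

In \S\ref{sect:full} we deduce that there are fully robust protocols shorter than the truth
table for all functions except, possibly, those which have two equal restrictions on some
$O(\log^2 n)$ variables. For these exceptional functions we do not settle the fully robust case.

Sections \ref{sect:keys} and \ref{sect:locks} are preparatory: they fix the definitions,
remove the need to hide the input, and recall how a string may be released on a linear
condition. The hash functions are chosen in Section \ref{sect:hyb}. The protocol is built in
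Section \ref{sect:con} and its security is proved in Section \ref{sect:view}. Logarithms are
to base $2$.

\section{Protocols with keys}
\label{sect:keys}

Even when $f$ is public, the construction passes through functions which depend on a secret
key. We therefore allow keys from the start.

\subsection*{Subcubes and tables}

Let $n\geq 2$, write $[n]=\{1,\dots,n\}$, and identify $\bits{n}$ with $\F_2^n$. A
\emph{subcube} $C$ is obtained by fixing the coordinates outside some set $T\subseteq[n]$. We
call $T$ the \emph{free set} of $C$ and $|T|$ its \emph{dimension}. Subcubes with the same free
set are \emph{parallel}. Projection identifies $C$ with $\bits{T}$, so that a function on
$\bits{n}$ induces a function on $\bits{T}$, its \emph{residual function on $C$}.

A \emph{table} $L$ consists of $2n$ binary strings $L_{i,b}$, for $i\in[n]$ and $b\in\{0,1\}$,
called \emph{labels}. In each protocol the length of $L_{i,b}$ will depend only on $i$, and the
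sum of these $n$ lengths is the \emph{size}. The \emph{view} $L[C]$ from a subcube $C$ is the
$n$-tuple whose $i$th entry is the pair $(L_{i,0},L_{i,1})$ if $i$ is free, and is the single
string $L_{i,b}$ if coordinate $i$ is fixed to $b$. In the latter case $b$ itself is not
recorded. For a point $x$ we have $L[x]=(L_{1,x_1},\dots,L_{n,x_n})$.

\subsection*{Robust protocols}

\begin{df}
\label{df:robust}
Let $g\colon\bits{m}\times\bits{n}\to\{0,1\}$, where $m\geq 0$. A \emph{$t$-robust protocol}
for $g$ consists of a random table $M^k$ for each \emph{key} $k\in\bits{m}$, and a decoder which
does not depend on $k$, such that:
\begin{enumerate}
\item[(i)] the decoder always maps $M^k[x]$ to $g(k,x)$;
\item[(ii)] if $C$ and $C'$ are parallel subcubes of dimension at most $t$, and the residual
function of $g(k,\cdot)$ on $C$ equals that of $g(k',\cdot)$ on $C'$, then $M^k[C]$ and
$M^{k'}[C']$ have the same distribution.
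\end{enumerate}
\end{df}

\begin{rems}
(i) Party $i$ is dealt the two labels $M_{i,0}$, $M_{i,1}$ and sends $M_{i,x_i}$. Thus the size
is the total communication, and the correlated randomness is twice as long. Condition (ii) says
that everything seen by the evaluator and the coalition can be sampled from the residual
function alone, which is the requirement of \cite{BGIKMP}. A single public function is the case
$m=0$.

(ii) A function with several output bits is handled by using an independent protocol for each
bit. A party who holds several input bits takes the labels for all of them, and $t$ then bounds
the total number of input bits held by the coalition.
\end{rems}

A $0$-robust protocol with $m=0$ is exactly a private simultaneous messages protocol. Let
$D(\ell)$ be the least number such that every function $\bits{\ell}\to\{0,1\}$ has a $0$-robust
protocol of size at most $D(\ell)$. The following is the only result which our proofs take from
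the literature.

\begin{thm}[{\cite[Theorem 1]{BPP}}]
\label{thm:BPP}
$D(\ell)\leq \ell^{O(\log\ell)}$.
\end{thm}

\subsection*{Open protocols}

It will be easier to hide only the key, and to let the decoder know the input. We write $u$ for
an input which is known in this way.

\begin{df}
\label{df:open}
An \emph{open $t$-robust protocol} for $g$ consists of a random table $L^k$ for each key $k$,
and a decoder which does not depend on $k$, such that:
\begin{enumerate}
\item[(i)] the decoder always maps $(u,L^k[u])$ to $g(k,u)$;
\item[(ii)] if $C$ is a subcube of dimension at most $t$, and $g(k,u)=g(k',u)$ for all
$u\in C$, then $L^k[C]$ and $L^{k'}[C]$ have the same distribution.
\end{enumerate}
\end{df}

The usual device of masking the input shows that this is enough.

\begin{lem}
\label{lem:mask}
Given $g$, define a function with keys of length $m+n$ by $g'((k,\alpha),u)=g(k,u+\alpha)$. If
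$g'$ has an open $t$-robust protocol of size $S$, then $g$ has a $t$-robust protocol of size
$S+n$.
\end{lem}

\begin{proof}
Given $k$, choose $\alpha\in\F_2^n$ uniformly, sample $L=L^{(k,\alpha)}$, and put
$$
M_{i,b}=(b+\alpha_i,\ L_{i,\,b+\alpha_i}).
$$
From $M[x]$ the decoder reads $u=x+\alpha$ and $L[u]$, and so finds
$g'((k,\alpha),u)=g(k,x)$.

Let $k,k',C,C'$ be as in Definition \ref{df:robust}(ii), with free set $T$. Then $C'=C+\Delta$
for a vector $\Delta$ which vanishes on $T$, and $g(k,x)=g(k',x+\Delta)$ for $x\in C$. Match the
mask $\alpha$ for $k$ with the mask $\alpha'=\alpha+\Delta$ for $k'$. The subcubes $C+\alpha$ and
$C'+\alpha'$ are equal; call this subcube $C''$. The keys $(k,\alpha)$ and $(k',\alpha')$ give
the same function on $C''$, so $L^{(k,\alpha)}[C'']$ and $L^{(k',\alpha')}[C'']$ have the same
distribution. The views $M^k[C]$ and $M^{k'}[C']$ are obtained from these by one and the same
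map, since that map depends only on $C''$ and on the restriction of the mask to $T$. Now average
over $\alpha$.
\end{proof}

\section{Locks}
\label{sect:locks}

We need to release a string to those inputs which satisfy a given system of linear equations.
This is a standard instance of conditional disclosure of secrets \cite{GIKM}, and it plays the
same part in \cite{BKR}. We include the proof.

\begin{lem}
\label{lem:lock}
Let $S=\{u\in\F_2^n : Au=a\}$ be the solution set, possibly empty, of a linear system. For each
string $z$ there is a random table $L$, with labels of the same length as $z$, such that:
\begin{enumerate}
\item[(i)] $\sum_i L_{i,u_i}=z$ for every $u\in S$;
\item[(ii)] if a subcube $C$ is disjoint from $S$, then the distribution of $L[C]$ depends only
on the length of $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Treating the bits independently, we may suppose that $z\in\F_2$. Let $e_1,\dots,e_n$ be the
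standard basis of $\F_2^n$. Choose a row vector $r$ and bits $p_1,\dots,p_n$ uniformly subject
to $ra+\sum_i p_i=z$, and put
$$
L_{i,b}=p_i+b\,rAe_i .
$$
Then $\sum_i L_{i,u_i}=z+r(Au+a)$, which gives (i).

Let $C$ have free set $T$, and let $v$ be the point of $C$ which vanishes on $T$. If $C$ is
disjoint from $S$, then $Av+a$ is not in the span of the $Ae_i$, $i\in T$. So there is a row
vector $r_0$ with $r_0Ae_i=0$ for $i\in T$ and $r_0(Av+a)=1$. Add $r_0$ to $r$, and add
$v_i\,r_0Ae_i$ to each $p_i$. This changes no label in $L[C]$, and changes $ra+\sum_i p_i$ by
$1$. It is therefore a bijection, preserving the view, between the random choices for $z=0$ and
those for $z=1$.
\end{proof}

We call such a table a \emph{lock on $S$ containing $z$}, and say that a subcube \emph{opens}
the lock if it meets $S$. Several locks are combined into one table by concatenating their
labels, the random choices in the proof being made independently for each lock. The next
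statement follows on conditioning on the contents of all the locks.

\begin{cor}
\label{cor:lock}
Let $L$ be a combination of locks on fixed sets, whose contents have fixed lengths and an
arbitrary joint distribution. For each subcube $C$, the view $L[C]$ can be sampled from the
contents of the locks which $C$ opens, by a procedure which does not depend on that distribution.
\end{cor}

\section{Matrices and their hybrids}
\label{sect:hyb}

From here until the end of the proof of Theorem \ref{thm:open}, fix $m\geq 1$ and
$0\leq t\leq n$. Put $J=2nm+1$, let $s$ be the least positive integer for which
\begin{equation}
\label{eq:s}
2^s\geq 4J^2(t+s+1),
\end{equation}
and put $w=t+s$. By minimality, $2^s$ is bounded by a polynomial in $n$ and $m$.

Say that a matrix over $\F_2$ with $n$ columns \emph{separates} a set $T\subseteq[n]$ if the
columns indexed by $T$ are linearly independent. Equivalently, the matrix is injective on every
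subcube with free set $T$.

\begin{df}
Let $A_1,\dots,A_J$ be $w\times n$ matrices over $\F_2$. For $j<j'$ and $0\leq l\leq w$, the
\emph{hybrid} $A^l_{jj'}$ is the matrix whose first $l$ rows are those of $A_{j'}$ and whose last
$w-l$ rows are those of $A_j$. The pair $\{j,j'\}$ is \emph{good for $T$} if all $w+1$ of its
hybrids separate $T$, and \emph{bad for $T$} otherwise.
\end{df}

Thus $A^0_{jj'}=A_j$ and $A^w_{jj'}=A_{j'}$, and consecutive hybrids differ in one row at most.

\begin{ex}
For illustration take matrices with two rows and three columns, write the rows as linear forms,
and let $T=\{1,2\}$. The hybrids between $(u_1,\ u_2)$ and $(u_1+u_2+u_3,\ u_2+u_3)$ are
$$
(u_1,\ u_2),\qquad (u_1+u_2+u_3,\ u_2),\qquad (u_1+u_2+u_3,\ u_2+u_3),
$$
and each separates $T$. On the other hand, $(u_1,u_2)$ and $(u_2,u_1)$ both separate $T$, but
the hybrid $(u_2,u_2)$ between them does not.
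\end{ex}

\begin{prop}
\label{prop:good}
The matrices $A_1,\dots,A_J$ can be chosen with the following property. For every
$T\subseteq[n]$ with $|T|\leq t$ there is a set $G\subseteq[J]$, omitting at most $2n-2$ indices,
such that every pair in $G$ is good for $T$. Moreover, $A_j$ separates $T$ for each $j\in G$.
\end{prop}

\begin{proof}
Choose the matrices independently and uniformly, and fix $T$. Each hybrid is uniformly
distributed, and so annihilates a given nonzero vector with probability $2^{-w}$. Hence it fails
to separate $T$ with probability at most $2^{t-w}=2^{-s}$. By (\ref{eq:s}), a given pair is bad
with probability at most $(w+1)2^{-s}\leq 1/(4J^2)$.

For disjoint pairs these events are independent. There are at most $J^{2n}$ families of $n$
disjoint pairs, so the probability that some such family consists of bad pairs is at most
$4^{-n}$. There are at most $2^n$ sets $T$. We can therefore choose the matrices so that no $T$
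with $|T|\leq t$ has $n$ disjoint bad pairs.

Given $T$, take a maximal family of disjoint bad pairs, and let $G$ consist of the indices which
occur in none of them. Then $G$ omits at most $2n-2$ indices and contains no bad pair. Finally
$|G|\geq 3$, so each $j\in G$ belongs to a good pair, and $A_j$ is one of the hybrids of that
pair.
\end{proof}

We fix such a choice of matrices. It depends only on $n$, $m$ and $t$, and is public.

\section{Construction of the protocol}
\label{sect:con}

Let $g\colon\bits{m}\times\bits{n}\to\{0,1\}$ be any function. We describe the table $L^k$ of an
open protocol for $g$ in three steps.

\subsection*{Shares of the key}

Let $\kappa$ be least with $2^\kappa>J$, and let $K$ be the field with $2^\kappa$ elements, which
we write as strings of $\kappa$ bits. Fix distinct nonzero elements $\theta_1,\dots,\theta_J$ of
$K$. By Lagrange interpolation there are $\lambda_1,\dots,\lambda_J\in K$ such that
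$p(0)=\sum_j\lambda_j\,p(\theta_j)$ for every $p\in K[X]$ of degree less than $J$.

Extend $g$ multilinearly in the key, by putting
$$
\tg(z,u)=\sum_{a\in\bits{m}} g(a,u)\prod_{i=1}^m(1+z_i+a_i),\qquad z\in K^m .
$$
Since $K$ has characteristic $2$, this agrees with $g(z,u)$ for $z\in\bits{m}$.

Given the key $k$, choose $\sigma(X)\in K[X]^m$ uniformly among the vectors of polynomials of
degree at most $2n$ with $\sigma(0)=k$. Write $\sigma_j=\sigma(\theta_j)$; these are Shamir
shares of $k$ \cite{Shamir}. For each $u$ the polynomial $\tg(\sigma(X),u)$ has degree at most
$2nm=J-1$, and so
\begin{equation}
\label{eq:interp}
\sum_{j=1}^J\lambda_j\,\tg(\sigma_j,u)=g(k,u).
\end{equation}

\subsection*{Pads and relays}

For each $j<j'$ and $0\leq l\leq w$ choose a function $R^l_{jj'}\colon\F_2^w\to K$, uniformly and
independently of all other choices. We call these the \emph{pads}. The pads which belong to the
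matrix $A_j$ are collected into
$$
\rho_j(h)=\sum_{j'>j}R^0_{jj'}(h)+\sum_{j'<j}R^w_{j'j}(h),\qquad h\in\F_2^w .
$$
Define functions from $\F_2^n$ to $K$ by
\begin{align}
Y_j(u)&=\lambda_j\,\tg(\sigma_j,u)+\rho_j(A_ju), && j\in[J], \label{eq:Y}\\
Z^l_{jj'}(u)&=R^{l-1}_{jj'}(A^{l-1}_{jj'}u)+R^l_{jj'}(A^l_{jj'}u), && j<j',\ 1\leq l\leq w .
\label{eq:Z}
\end{align}
We call the $Y_j$ the \emph{outputs} and the $Z^l_{jj'}$ the \emph{relays}. In the sum of all the
outputs and relays, each term $R^l_{jj'}(A^l_{jj'}u)$ occurs exactly twice. By (\ref{eq:interp}),
therefore,
\begin{equation}
\label{eq:sum}
\sum_j Y_j(u)+\sum_{j<j'}\sum_{l=1}^w Z^l_{jj'}(u)=g(k,u).
\end{equation}

Let $B^l_{jj'}$ be the matrix obtained by appending the $l$th row of $A_{j'}$ to $A^{l-1}_{jj'}$.
It has only $w+1$ rows, and these include all the rows of both matrices in (\ref{eq:Z}). So we
can write $Z^l_{jj'}(u)=\zeta^l_{jj'}(B^l_{jj'}u)$ for a function
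$\zeta^l_{jj'}\colon\F_2^{w+1}\to K$, which we take to be zero off the image of $B^l_{jj'}$.

\subsection*{The table}

For $j\in[J]$ consider the public function
$$
\phi_j(z,\rho,u)=\lambda_j\,\tg(z,u)+\rho,\qquad z\in K^m,\ \rho\in K,\ u\in\F_2^n .
$$
It has $\ell=n+(m+1)\kappa$ input bits and $\kappa$ output bits, and so has a $0$-robust protocol
of size at most $\kappa D(\ell)$.

For each $j\in[J]$ and $h\in\F_2^w$, sample an independent table of this protocol. Let $E^{jh}$
be the concatenation of those of its labels which are selected by the bits of $z=\sigma_j$ and
$\rho=\rho_j(h)$, and let $E^{jh}_{i,b}$ be its label for $u_i=b$. Then for every $u$ the tuple
\begin{equation}
\label{eq:enc}
\bigl(E^{jh},\ E^{jh}_{1,u_1},\dots,E^{jh}_{n,u_n}\bigr)
\end{equation}
is the view of that table from the point $(\sigma_j,\rho_j(h),u)$.

\begin{df}
\label{df:table}
The table $L^k$ is the combination of the following locks.
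\begin{enumerate}
\item[(a)] For $j<j'$, $1\leq l\leq w$ and $h\in\F_2^{w+1}$, a lock on $\{u: B^l_{jj'}u=h\}$
containing $\zeta^l_{jj'}(h)$.
\item[(b)] For $j\in[J]$ and $h\in\F_2^w$, a lock on $\{u: A_ju=h\}$ containing $E^{jh}$.
\item[(c)] For $j\in[J]$, $h\in\F_2^w$, $i\in[n]$ and $b\in\{0,1\}$, a lock on
$\{u: A_ju=h,\ u_i=b\}$ containing $E^{jh}_{i,b}$.
\end{enumerate}
\end{df}

\begin{prop}
\label{prop:correct}
The value $g(k,u)$ can be decoded from $(u,L^k[u])$. The size of $L^k$ is at most
$n\kappa\,2^{w+1}\bigl(J^2w+J\,D(\ell)\bigr)$.
\end{prop}

\begin{proof}
The decoder knows which locks $u$ opens, and finds their contents by Lemma \ref{lem:lock}(i).
Those of type (a) give all the $Z^l_{jj'}(u)$. For each $j$, those of types (b) and (c) give the
tuple (\ref{eq:enc}) with $h=A_ju$, which decodes to $\phi_j(\sigma_j,\rho_j(A_ju),u)=Y_j(u)$.
Now use (\ref{eq:sum}).

The size of a lock is $n$ times the length of its contents. There are at most $J^2w\,2^{w+1}$
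locks of type (a), each containing $\kappa$ bits. For each of the $J\,2^w$ pairs $(j,h)$, the
locks of types (b) and (c) together contain at most $2\kappa D(\ell)$ bits.
\end{proof}

\begin{rem}
The hybrids are what keep the exponent at $t$. If the pad for $A_j$ were converted directly into
the pad for $A_{j'}$, the relay would depend on the pair $(A_ju,A_{j'}u)$, and would need up to
$2^{2w}$ locks. For $t\geq n/2$ nothing would then be gained over the truth table.
\end{rem}

\section{The view of a coalition}
\label{sect:view}

Fix a subcube $C$ with free set $T$, where $|T|\leq t$, and let $G$ be the set provided by
Proposition \ref{prop:good}. We concede to the coalition the shares with index outside $G$, and
the values on $C$ of all outputs and relays. That is, we put
$$
W^k=\Bigl((\sigma_j)_{j\notin G},\ \ (Y_j|_C)_{j\in[J]},\ \
(Z^l_{jj'}|_C)_{j<j',\,1\leq l\leq w}\Bigr).
$$
We show first that the coalition learns no more than $W^k$, and then that $W^k$ reveals no more
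than the residual function.

\begin{prop}
\label{prop:sim}
The view $L^k[C]$ can be sampled from $W^k$ by a procedure which does not depend on $k$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:lock} it is enough to sample the contents of the locks which $C$ opens.
Condition on $\sigma$ and on all the pads. We check that the joint distribution of these contents
is then determined by $W^k$.

A lock of type (a) which $C$ opens contains $Z^l_{jj'}(u)$ for a known point $u\in C$, and this
value is part of $W^k$.

The contents of the remaining locks are independent for different pairs $(j,h)$, so we may
consider each pair separately. If $h\notin A_jC$, then $C$ opens none of the locks for $(j,h)$.
Otherwise choose $u\in C$ with $A_ju=h$.

Suppose that $j\in G$. Then $A_j$ is injective on $C$, so $u$ is unique. Consequently $C$ opens
the lock of type (b), and it opens a lock of type (c) precisely when $b=u_i$. The contents of
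these locks form the tuple (\ref{eq:enc}). Since the protocol for $\phi_j$ is $0$-robust, the
distribution of this tuple depends only on $\phi_j(\sigma_j,\rho_j(h),u)=Y_j(u)$.

Suppose that $j\notin G$. Then $W^k$ contains $\sigma_j$, and by (\ref{eq:Y}) it determines
$$
\rho_j(h)=Y_j(u)+\lambda_j\,\tg(\sigma_j,u).
$$
So we can sample $E^{jh}$ and all the $E^{jh}_{i,b}$ exactly as in the construction.
\end{proof}

\begin{prop}
\label{prop:shift}
If $g(k,u)=g(k',u)$ for all $u\in C$, then $W^k$ and $W^{k'}$ have the same distribution.
\end{prop}

\begin{proof}
We give a bijection from the choices of $\sigma$ and pads for $k$ to the choices for $k'$, which
preserves $W$. As all choices are uniform, this will suffice.

The polynomial $q(X)=\prod_{j\notin G}(1+X/\theta_j)$ has degree at most $2n$ and satisfies
$q(0)=1$. Hence
$$
\sigma'(X)=\sigma(X)+q(X)\,(k+k')
$$
defines a bijection from the choices of $\sigma$ for $k$ to those for $k'$, and
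$\sigma'_j=\sigma_j$ for $j\notin G$. For $u\in C$ put
$$
\delta_j(u)=\lambda_j\bigl(\tg(\sigma_j,u)+\tg(\sigma'_j,u)\bigr).
$$
Then $\delta_j=0$ for $j\notin G$, and by (\ref{eq:interp}),
\begin{equation}
\label{eq:delta}
\sum_{j\in G}\delta_j(u)=g(k,u)+g(k',u)=0 \qquad (u\in C).
\end{equation}

We now alter the pads so as to absorb the $\delta_j$. Let $e$ be the least element of $G$. For
each $j\in G\setminus\{e\}$, each $0\leq l\leq w$ and each $u\in C$, add $\delta_j(u)$ to the
value of $R^l_{ej}$ at the point $A^l_{ej}u$. Leave all other values of all pads as they are. The
pair $\{e,j\}$ is good for $T$, so for fixed $j$ and $l$ the points $A^l_{ej}u$, $u\in C$, are
distinct. Thus $R^l_{ej}(A^l_{ej}u)$ changes by exactly $\delta_j(u)$ for every $u\in C$. For
fixed $\sigma$ this alteration is a translation of the space of pads, and so the whole map is a
bijection.

Let $u\in C$. In each relay (\ref{eq:Z}) the two terms change by the same amount, so the relay is
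unchanged at $u$. For $j\notin G$, neither term of (\ref{eq:Y}) changes. For
$j\in G\setminus\{e\}$, the first term of (\ref{eq:Y}) changes by $\delta_j(u)$, and so does the
second, through the pad $R^w_{ej}$. Finally, for $j=e$ the first term changes by $\delta_e(u)$,
while the second changes, through the pads $R^0_{ej'}$, by
$\sum_{j'\in G\setminus\{e\}}\delta_{j'}(u)$. By (\ref{eq:delta}) these changes cancel. So every
output is unchanged on $C$, and $W$ is preserved.
\end{proof}

\begin{thm}
\label{thm:open}
For $m\geq 1$ and $0\leq t\leq n$, every function $g\colon\bits{m}\times\bits{n}\to\{0,1\}$ has
an open $t$-robust protocol of size at most $2^t\,(n+m)^{O(1)}D(\ell)$, where
$\ell=n+O(m\log(n+m))$.
\end{thm}

\begin{proof}
Take the tables of Definition \ref{df:table}. Condition (i) of Definition \ref{df:open} holds by
Proposition \ref{prop:correct}, and condition (ii) by Propositions \ref{prop:sim} and
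\ref{prop:shift}. In the bound of Proposition \ref{prop:correct} we have $2^w=2^t\,2^s$, and each
of $2^s$, $J$, $w$ and $\kappa$ is at most a polynomial in $n$ and $m$.
\end{proof}

We can now prove the result announced in the Introduction.

\begin{thm}
\label{thm:main}
For $m\geq 0$ and $0\leq t\leq n$, every function $g\colon\bits{m}\times\bits{n}\to\{0,1\}$ has a
$t$-robust protocol of size at most
$$
2^t\,(n+m)^{O(\log(n+m))},
$$
where the implied constant is absolute. In particular, every $f\colon\bits{n}\to\{0,1\}$ has a
$t$-robust protocol of size at most $2^t\,n^{O(\log n)}$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:open} to the function $g'$ of Lemma \ref{lem:mask}, whose keys have length
$m+n$. Bound $D(\ell)$ by Theorem \ref{thm:BPP}, and then apply Lemma \ref{lem:mask}.
\end{proof}

Theorem \ref{thm:BPP} enters only in this last step. Any better bound for $D$ would pass directly
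to (\ref{eq:bound}), the overhead due to collusion being $2^t\,n^{O(1)}$.

\section{Fully robust protocols}
\label{sect:full}

A coalition which can deduce the honest inputs from its residual function needs no protecting
against. For a public function this often allows $t$ to be taken much smaller than $n$.

\begin{df}
The \emph{ambiguity} $a(f)$ of $f\colon\bits{n}\to\{0,1\}$ is the greatest dimension of two
distinct parallel subcubes on which $f$ has the same residual function.
\end{df}

Such subcubes exist, since $n\geq 2$ and so $f$ takes some value twice.

\begin{cor}
\label{cor:amb}
Every $f\colon\bits{n}\to\{0,1\}$ has a fully robust protocol of size at most
$2^{a(f)}\,n^{O(\log n)}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $m=0$ and $t=a(f)$. For subcubes of greater dimension the
hypothesis of Definition \ref{df:robust}(ii) forces $C=C'$, and the conclusion is then trivial.
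\end{proof}

\begin{cor}
\label{cor:local}
There is a constant $c$ with the following property. Let $d\geq c\log^2 n$, where $d\leq n$, and
suppose that for every set of $d$ variables the $2^d$ restrictions of $f$ obtained by fixing those
variables are distinct. Then $f$ has a fully robust protocol of size at most $2^{\,n-d/2}$.
\end{cor}

\begin{proof}
If two distinct parallel subcubes of dimension at least $n-d$ had the same residual function, then
by fixing further coordinates in the same way in both we would obtain two such subcubes of
dimension exactly $n-d$, contrary to the hypothesis. So $a(f)<n-d$. Choose $c$ so that the factor
$n^{O(\log n)}$ in Corollary \ref{cor:amb} is at most $2^{(c/2)\log^2 n}$.
\end{proof}

Two questions are left. The first is whether the hypothesis of Corollary \ref{cor:local} can be
removed, so that every function has a fully robust protocol much shorter than its truth table. The
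second is whether the factor $2^t$ can be replaced by $2^{(1-\varepsilon)t}$. Our argument gives
neither, because Proposition \ref{prop:shift} uses a separate pad entry for each point of the
subcube. A positive answer to the second question for all $t$ would of course answer the first, on
taking $t=n$.

\end{document}
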